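\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}

\begin{document}

\title[Hyperbolic Schr\"odinger equations on waveguides]{Sharp Strichartz estimates for hyperbolic Schr\"odinger equations on $\R^n\times\T^m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the derivative loss in the Strichartz estimates for Schr\"odinger equations of arbitrary signature on $\R^n\times\T^m$, which answers a question of Deng, Fan and Zhao. The loss does not depend on the signs of the Euclidean directions. Our bounds are sharp up to a constant for all space-time $L^p$ norms, $p\ge2$, and for all mixed norms with exponents at least $2$ when $n\ge3$. If the periodic directions share one sign, we obtain global-in-time estimates without loss, and $L^2$ well-posedness up to the mass-critical power. We also prove a trace estimate conjectured by Deng, Zhang and Zhao, in the range $p>3$. The proofs rest on a dispersive estimate for product spaces, which we combine with the recent lossless elliptic estimates on tori.
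\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n,m\ge1$, $d=n+m$ and $\M=\R^n\times\T^m$. This paper is concerned with the hyperbolic nonlinear Schr\"odinger equation
\begin{equation}\label{HNLS}
\begin{cases}
i\partial_tu+\Box u=\pm|u|^{\kappa}u,\\
u|_{t=0}=u_0,
\end{cases}
\qquad (t,x,y)\in\R\times\R^n\times\T^m,
\end{equation}
and above all with its linear part. Here $\kappa>0$ and
\[
\Box=\Box_x+\Box_y=\sum_{j=1}^n\alpha_j\partial_{x_j}^2+\sum_{j=1}^m\beta_j\partial_{y_j}^2,
\qquad \alpha_j,\beta_j\in\{-1,1\}.
\]
All choices of signs are allowed, but our interest is in the non-elliptic ones. They occur in the modulation theory of deep water waves and in nonlinear optics; see \cite{GS93,SW24}. For $2\le p\le\infty$ we write
\[
\sigma=\sigma(p):=\frac12-\frac1p .
\]

On $\R^d$ the signs have no effect on the Strichartz estimates. The kernel of $e^{it\Box}$ has modulus $c|t|^{-d/2}$, and by \cite{KT98}
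\begin{equation}\label{euclid}
\|e^{it\Box}f\|_{L^q(\R;L^p(\R^d))}\lesssim\|f\|_{L^2},
\qquad \frac2q=d\sigma,\quad q\ge2,\quad p<\infty.
\end{equation}
On $\T^d$ the signs matter, since a function such as $g(y_1-y_2)$ can be a stationary solution; see \cite{GT12,W13}. Let $\mu$ be the number of times the less frequent sign occurs among all $d$ directions. For data with frequencies of size at most $N$, Bourgain and Demeter \cite{BD17} proved the essentially optimal bound
\begin{equation}\label{BD}
\|e^{it\Box}f\|_{L^p([0,1]\times\T^d)}\lesssim_\epsilon N^\epsilon\big(N^{\mu\sigma}+N^{d\sigma-\frac2p}\big)\|f\|_{L^2}.
\end{equation}

A waveguide can behave much better. For $\partial_x^2-\partial_y^2$ on $\R\times\T$, Ba\c{s}ako\u{g}lu, Sun, Tzvetkov and Wang \cite{BSTW25} obtained local and global $L^4$ estimates with a loss $N^\epsilon$ in place of $N^{1/4}$. Deng, Fan and Zhao \cite{DFZ25} removed the loss from the local estimate. They predicted that it can also be removed from the global one, and they posed the problem of finding the sharp exponents on waveguides of higher dimension \cite[Section 6]{DFZ25}. Their proof uses that $4$ is an even integer, whereas the critical exponent $2+\frac4d$ is not one for $d\ge3$. A three-dimensional flow with a periodic null direction has since been studied by Cen and Zhang \cite{CZ26}.

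We show that only the periodic signs have to be counted. Set
\[
\nu:=\min\big(\#\{j:\beta_j=1\},\ \#\{j:\beta_j=-1\}\big).
\]
For an integer $N\ge1$, let $K_{q,p}(N)$ be the best constant in
\[
\|e^{it\Box}f\|_{L^q([0,1];L^p(\M))}\le K_{q,p}(N)\|f\|_{L^2(\M)},
\qquad \operatorname{supp}\widehat f\subset[-N,N]^d .
\]

\begin{theorem}\label{main}
\mbox{}
\begin{enumerate}
\item[$(i)$] $($Sharp Strichartz estimates$)$ Let $2\le p,q\le\infty$ satisfy
\begin{equation}\label{range}
\min\Big(\sigma,\frac{2}{q(d-\nu)}\Big)<\frac1{m-\nu+2}.
\end{equation}
Then
\begin{equation}\label{sharp}
K_{q,p}(N)\sim N^{\nu\sigma}+N^{d\sigma-\frac2q}.
\end{equation}
Condition \eqref{range} holds whenever $q\ge p$. It holds for all $q>2$ if $n=2$, and for all $p,q$ if $n\ge3$.
\item[$(ii)$] $($Well-posedness$)$ Let $\nu=0$ and $0<\kappa\le\frac4d$. Then \eqref{HNLS} is locally well-posed in $L^2(\M)$. The solution is global for all data if $\kappa<\frac4d$, and for data with small $L^2$ norm if $\kappa=\frac4d$.
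\end{enumerate}
\end{theorem}

\begin{remark}
In particular, the $L^{2+4/d}$ estimate holds without loss if and only if $\nu=0$. For example, it holds for $\Delta_x-\Delta_y$ on $\R^n\times\T^n$, where the right side of \eqref{BD} would lose $\frac{n}{2n+2}$ derivatives. Note also that \eqref{sharp} has no logarithm at the exponents where its two terms meet. The lower bound in \eqref{sharp} is valid for all $p$ and $q$. We do not prove the upper bound for the mixed norms excluded by \eqref{range}; these occur only when $n\le2$ and $q<p$.
\end{remark}

The elliptic theory is more developed. Takaoka and Tzvetkov \cite{TT01} proved the lossless $L^4$ estimate on $\R\times\T$. Hani and Pausader \cite{HP14} introduced global-in-time estimates on waveguides, Barron \cite{B21} extended them to all dimensions, and Barron, Christ and Pausader \cite{BCP21} reached the endpoint on $\R\times\T$. Recently Yang \cite{Y26} showed that the lossless $L^{2+4/d}$ estimate for the Laplacian on $\M$ is equivalent to the estimate on $\T^m$ with the same exponent. This periodic estimate is now known; see Theorem \ref{periodic}.

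We deduce Theorem \ref{main} from estimates for $\nu=0$, stated in terms of the following pairs.

\begin{definition}
A pair $(q,p)\in[2,\infty]^2$ is \emph{admissible} for $\R^n\times\T^m$ if
\[
\frac2q=d\sigma\qquad\text{and}\qquad \sigma<\frac1{m+2}.
\]
\end{definition}

For $n\ge3$ these are all the pairs in \eqref{euclid}, including the Keel--Tao endpoint $(2,\frac{2d}{d-2})$. For $n=2$ only that endpoint is missing.

\begin{proposition}\label{local}
Let $\nu=0$ and let $(q,p)$ be admissible. Then
\[
\|e^{it\Box}f\|_{L^q([0,1];L^p(\M))}\lesssim\|f\|_{L^2(\M)}.
\]
\end{proposition}

\begin{proposition}\label{global}
Let $\nu=0$, let $(q,p)$ be admissible, and define $r$ by $\frac2r=n\sigma$. Then
\[
\Big\|\,\|e^{it\Box}f\|_{L^q([\gamma,\gamma+1];L^p(\M))}\Big\|_{\ell^r_\gamma(\Z)}\lesssim\|f\|_{L^2(\M)}.
\]
\end{proposition}

The case $n=m=1$, $(r,q,p)=(8,4,4)$ is the global estimate predicted in \cite{DFZ25}.

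\begin{remark}
The work closest to ours in method is \cite{Y26}. We take from it the short-time periodic bound of Lemma \ref{short}. We also share with it a geometric fact familiar from the bush and two-ends arguments of Bourgain and Wolff: two points at separated times lie on essentially one Euclidean wave packet. Yang uses this fact in a bootstrap argument for the best constant in a space-time $L^p$ estimate. He applies his lifting theorem to the Laplacian, but it allows an abstract transverse evolution, so it should give another route to the case $q=p$ of our results.

We use the same fact to prove a bilinear estimate with decay in the time separation (Theorem \ref{disp}). It replaces the dispersive inequality in the $TT^*$ method, and this gives the pairs with $q<p$, up to the endpoint $q=2$.
\end{remark}

Theorem \ref{disp} has a second application. In connection with the energy-critical equation on $\R\times\mathbb S^3$, Deng, Zhang and Zhao \cite{DZZ25} studied the restriction of Schr\"odinger waves on $\R\times\T$ to a line $y=y_0$. They conjectured the $L^p_{t,x}$ bound $1+N^{1-3/p}$ for all $p\ge2$, and the range $2<p<4$ was left open \cite[Conjecture 7.1]{DZZ25}.

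\begin{theorem}\label{trace}
Let $y_0\in\T$, and let $f\in L^2(\R\times\T)$ satisfy $\operatorname{supp}\widehat f\subset[-N,N]^2$. For either sign and every $\epsilon>0$,
\[
\big\|\big(e^{it(\partial_x^2\pm\partial_y^2)}f\big)(x,y_0)\big\|_{L^p_{t,x}([0,1]\times\R)}
\le\|f\|_{L^2}\cdot
\begin{cases}
C_pN^{1-\frac3p},&3<p\le\infty,\\
C_\epsilon N^\epsilon,&2\le p\le3.
\end{cases}
\]
\end{theorem}

This proves the conjecture for $p>3$. For $2<p\le3$ we obtain it only up to the factor $N^\epsilon$. Product data show that removing this factor would make the squares a $\Lambda(p)$ set. Whether they form such a set for some $p>2$ is a question of Rudin \cite{R60} which, to our knowledge, is open.

\subsection{Outline of the paper}
Section \ref{prelim} fixes the notation and lists the results that we quote. Section \ref{LSE} contains the dispersive estimate and the proofs of Proposition \ref{local} and Theorem \ref{trace}. Proposition \ref{global} is proved in Section \ref{GSE}, and Theorem \ref{main} in Section \ref{final}.

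\section{Preliminaries}\label{prelim}

\subsection{Notation}\label{notation}
We put $\T=\R/2\pi\Z$ and give each torus its Haar probability measure. Implicit constants may depend on the dimensions and the exponents. For a function $F$ on space-time and a time interval $I$, we write $F_I=\mathbf 1_I(t)F$.

The following setting covers both of our applications. Let $Y$ be a probability space and $\Lambda$ a finite set. Fix $\omega_k\in\R$ and $e_k\in L^\infty(Y)$ for $k\in\Lambda$. For $g\in\ell^2(\Lambda)$ and $f=(f_k)\in\mathcal H:=\ell^2(\Lambda;L^2(\R^n))$, define
\[
\V g(t,y)=\sum_{k\in\Lambda}e^{it\omega_k}e_k(y)g_k,\qquad
\U f(t,x,y)=\sum_{k\in\Lambda}e^{it\omega_k}e_k(y)\,(e^{it\Box_x}f_k)(x),
\]
and
\[
A_p(\tau):=\sup_{\|g\|_{\ell^2}=1}\|\V g\|_{L^p([0,\tau]\times Y)}.
\]
A time translation of $\V g$ or $\U f$ amounts to a unitary change of $g$ or $f$. Thus $[0,\tau]$ may be replaced by any interval of length $\tau$.

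By a \emph{test function} we mean a function $F\in(L^1\cap L^2)(\R\times\R^n\times Y)$ with bounded time support. On test functions the adjoint of $\U$ is
\begin{equation}\label{adjoint}
(\U^*F)_k=\int_\R\int_Ye^{-it\omega_k}\overline{e_k(y)}\,e^{-it\Box_x}F(t,\cdot,y)\,dy\,dt,
\end{equation}
and the integral converges absolutely in $L^2(\R^n)$.

In the \emph{periodic case} we take $Y=\T^m$, $\Lambda\subset\Z^m$, $e_k(y)=e^{ik\cdot y}$ and $\omega_k=-\sum_j\beta_jk_j^2$. Then $\U f$ is the free solution with datum $\sum_kf_k(x)e^{ik\cdot y}$. Our bounds in this case are uniform in $\Lambda$, so they extend to all of $L^2(\M)$ by density.

\subsection{Hardy--Littlewood--Sobolev inequality and interpolation}

\begin{lemma}\label{HLS}
Let $2<q<\infty$. For nonnegative $\psi$ on $\R$ and $c$ on $\Z$,
\[
\iint\frac{\psi(t)\psi(s)}{|t-s|^{2/q}}\,dt\,ds\lesssim\|\psi\|_{L^{q'}}^2,
\qquad
\sum_{\gamma,\gamma'}\frac{c_\gamma c_{\gamma'}}{(1+|\gamma-\gamma'|)^{2/q}}\lesssim\|c\|_{\ell^{q'}}^2 .
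\]
\end{lemma}

We use complex interpolation of linear and bilinear maps between mixed Lebesgue spaces \cite[Theorems 4.4.1 and 5.1.2]{BL76}. At the endpoint we also need the following case of \cite[Lemma 6.1]{KT98}.

\begin{lemma}\label{real}
Let $(X_0,X_1)$ and $(Z_0,Z_1)$ be Banach couples. Suppose that a bilinear map is bounded from $X_0\times X_0$ to $Z_0$, and from $X_0\times X_1$ and $X_1\times X_0$ to $Z_1$. Then it is bounded from $(X_0,X_1)_{\frac13,2}\times(X_0,X_1)_{\frac13,2}$ to $(Z_0,Z_1)_{\frac23,1}$.
\end{lemma}

\subsection{Elliptic estimates on tori}
The only deep result that we quote is the following one, conjectured by Bourgain \cite{B93}.

\begin{theorem}[\cite{DFGGL26,Y26,LD26}]\label{periodic}
Let $m\ge1$ and $2\le p<\frac{2(m+2)}m$, that is, $0\le\sigma<\frac1{m+2}$. Then
\[
\|e^{it\Delta}g\|_{L^p([0,1]\times\T^m)}\lesssim\|g\|_{L^2(\T^m)}.
\]
\end{theorem}

The case $m=1$ is due to Deng, Fan, Guo, Guo and Luo \cite{DFGGL26}, the range $p\le4$ being classical. The case $m=2$ is \cite[Theorem 1.5]{Y26}, and all dimensions are treated in \cite{LD26}. Theorem \ref{periodic} is not used in the proofs of Theorems \ref{trace} and \ref{disp}.

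\section{Local Strichartz estimates}\label{LSE}

We begin with the dispersive estimate, in the general setting of Subsection \ref{notation}.

\begin{theorem}\label{disp}
Let $2\le p\le\infty$ and $0<\tau\le T$. Let $I,J$ be intervals of length $\tau$ such that $T\le|t-s|\le4T$ for all $t\in I$ and $s\in J$. Then, for all test functions $F$ and $G$,
\begin{equation}\label{dispest}
|\langle\U^*F_I,\U^*G_J\rangle_{\mathcal H}|\le C\,T^{-n\sigma}A_p(\tau)^2\,\|F_I\|_{L^{p'}_{t,x,y}}\|G_J\|_{L^{p'}_{t,x,y}},
\end{equation}
where $C$ depends only on $n$.
\end{theorem}

\begin{proof}
After a time translation we may assume that $0\in I$, so that $I\cup J\subset[-4T,4T]$. We may also assume that $F=F_I$ and $G=G_J$. For $z=(a,b)\in\R^n\times\R^n$, put
\[
\phi_z(x)=(\pi T)^{-\frac n4}e^{ib\cdot x}e^{-\frac{|x-a|^2}{2T}},\qquad dz=(2\pi)^{-n}da\,db .
\]
Plancherel's theorem in $b$, followed by integration in $a$, gives
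\begin{equation}\label{frame}
\langle h_1,h_2\rangle=\int\langle h_1,\phi_z\rangle\overline{\langle h_2,\phi_z\rangle}\,dz,\qquad h_1,h_2\in L^2(\R^n).
\end{equation}
Write $\phi_z(t,x)=e^{it\Box_x}\phi_z(x)$ and $\alpha b=(\alpha_1b_1,\dots,\alpha_nb_n)$. The explicit evolution of a Gaussian gives
\[
|\phi_z(t,x)|=\Gamma_t(x-a-2t\alpha b),\qquad
\Gamma_t(x)=(\pi w_t)^{-\frac n4}e^{-\frac{|x|^2}{2w_t}},\qquad w_t=T+\frac{4t^2}T .
\]
For $|t|\le4T$ we have $w_t\sim T$, and hence $\|\Gamma_t\|_{L^1}\sim T^{n/4}$. The Jacobian of the map
\[
(a,b)\mapsto(a+2t\alpha b,\ a+2s\alpha b)
\]
has modulus $(2|t-s|)^n$, whatever the signs $\alpha_j$ are. Therefore, for $t\in I$, $s\in J$ and all $x,x'\in\R^n$,
\begin{equation}\label{twopoint}
\int|\phi_z(t,x)|\,|\phi_z(s,x')|\,dz=\frac{\|\Gamma_t\|_{L^1}\|\Gamma_s\|_{L^1}}{(4\pi|t-s|)^n}\lesssim T^{-\frac n2}.
\end{equation}

Now define
\[
F^z(t,y)=\int_{\R^n}F(t,x,y)\overline{\phi_z(t,x)}\,dx,
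\]
and define $G^z$ in the same way. By \eqref{adjoint}, $\langle(\U^*F)_k,\phi_z\rangle=(\V^*F^z)_k$. We apply \eqref{frame} for each $k$, and then the dual form of the definition of $A_p(\tau)$. This gives
\begin{equation}\label{reduce}
\begin{aligned}
|\langle\U^*F,\U^*G\rangle_{\mathcal H}|
&=\Big|\int\langle\V^*F^z,\V^*G^z\rangle_{\ell^2(\Lambda)}\,dz\Big|\\
&\le A_p(\tau)^2\int\|F^z\|_{L^{p'}(I\times Y)}\|G^z\|_{L^{p'}(J\times Y)}\,dz .
\end{aligned}
\end{equation}
Let $\Omega=(I\times Y)\times(J\times Y)$, and consider the bilinear map
\[
\Phi(F,G)(z;t,y,s,y')=F^z(t,y)\,G^z(s,y').
\]
The last integral in \eqref{reduce} equals $\|\Phi(F,G)\|_{L^1_zL^{p'}(\Omega)}$. By the Cauchy--Schwarz inequality in $z$ and \eqref{frame},
\[
\|\Phi(F,G)\|_{L^1_zL^2(\Omega)}\le\|F\|_{L^2}\|G\|_{L^2}.
\]
By Fubini's theorem and \eqref{twopoint},
\[
\|\Phi(F,G)\|_{L^1_zL^1(\Omega)}\lesssim T^{-\frac n2}\|F\|_{L^1}\|G\|_{L^1}.
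\]
We have $\frac1{p'}=\frac{1-\theta}2+\theta$ for $\theta=2\sigma$. Bilinear complex interpolation therefore gives
\[
\|\Phi(F,G)\|_{L^1_zL^{p'}(\Omega)}\lesssim T^{-n\sigma}\|F\|_{L^{p'}}\|G\|_{L^{p'}}.
\]
Together with \eqref{reduce}, this proves \eqref{dispest}.
\end{proof}

\subsection{Short time intervals}
The factor $T^{-n\sigma}$ in \eqref{dispest} is large for small $T$. It is offset by a gain in the periodic estimate. We include the proof, which follows \cite[Section 2.1]{Y26}.

\begin{lemma}\label{short}
In the periodic case, suppose that $\nu=0$ and $\sigma<\frac1{m+2}$. Then, uniformly in $\Lambda$,
\[
A_p(T)\lesssim T^{\frac1p-\frac{m\sigma}2},\qquad 0<T\le1 .
\]
\end{lemma}

\begin{proof}
By complex conjugation we may assume that $\Box_y=\Delta$. Let $D=\lceil T^{-1/2}\rceil$, so that $1\le D^2T\le4$. Write
\[
v=\V g=\sum_{\rho\in\{0,\dots,D-1\}^m}v_\rho,
\]
where $v_\rho$ contains the frequencies in $\rho+D\Z^m$. Extend $g$ by zero and put $h_\rho(y)=\sum_kg_{\rho+Dk}e^{ik\cdot y}$. Then
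\[
|v_\rho(t,y)|=\big|(e^{iD^2t\Delta}h_\rho)(D(y-2t\rho))\big| .
\]
The map $y\mapsto D(y-2t\rho)$ preserves Haar measure, so Theorem \ref{periodic} gives
\[
\|v_\rho\|_{L^p([0,T]\times\T^m)}\lesssim D^{-\frac2p}\|h_\rho\|_{L^2}.
\]
By Minkowski's inequality, $S=(\sum_\rho|v_\rho|^2)^{1/2}$ satisfies $\|S\|_{L^p([0,T]\times\T^m)}\lesssim D^{-2/p}\|g\|_{\ell^2}$.

The function $S$ is invariant under translations of $y$ by $\frac{2\pi}D\Z^m$, and the average of $|v|^2$ over these translations is $S^2$. Moreover, $|v|\le D^{m/2}S$. Hence, for each $t$,
\[
\int|v|^p\,dy\le D^{\frac{m(p-2)}2}\int S^{p-2}|v|^2\,dy=D^{mp\sigma}\int S^p\,dy .
\]
It follows that $A_p(T)\lesssim D^{m\sigma-2/p}$, which is the assertion.
\end{proof}

\subsection{Proof of Proposition \ref{local}}\label{sumsection}
Let $I,J\subset[0,1)$ be dyadic intervals of the same length $T$. We write $I\sim J$ if their parents are adjacent but $I$ and $J$ are not. In this case $T\le|t-s|\le4T$ on $I\times J$. Each $I$ is related to at most three intervals, and the squares $I\times J$ with $I\sim J$ partition $[0,1)^2$ minus the diagonal. For test functions supported in $0\le t<1$, set
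\[
B_T(F,G)=\sum_{I\sim J,\ |I|=T}\langle\U^*F_I,\U^*G_J\rangle_{\mathcal H}.
\]
Since \eqref{adjoint} converges absolutely, $\|\U^*F\|_{\mathcal H}^2=\sum_TB_T(F,F)$. By duality, it suffices to prove
\begin{equation}\label{goal}
\sum_T|B_T(F,F)|\lesssim\|F\|_{L^{q'}_tL^{p'}_{x,y}}^2 .
\end{equation}
For any exponent $a\ge2$ with $\sigma(a)<\frac1{m+2}$, Theorem \ref{disp} and Lemma \ref{short} give
\begin{equation}\label{block}
|\langle\U^*F_I,\U^*G_J\rangle_{\mathcal H}|\lesssim T^{\frac2a-d\sigma(a)}\|F_I\|_{L^{a'}}\|G_J\|_{L^{a'}},
\qquad I\sim J,\quad |I|=T .
\end{equation}

\medskip\noindent{\bf Case A: $2<q<p$.}
Put $\psi(t)=\|F(t)\|_{L^{p'}(\M)}$ and $\Psi=(M(\psi^{p'}))^{1/p'}$, where $M$ is the uncentered Hardy--Littlewood maximal operator. Then $\|F_I\|_{L^{p'}}\le T^{1/p'}\inf_I\Psi$. Since $d\sigma=\frac2q$, the bound \eqref{block} with $a=p$ yields
\[
|\langle\U^*F_I,\U^*F_J\rangle_{\mathcal H}|\lesssim T^{2-\frac2q}\inf_I\Psi\,\inf_J\Psi
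\lesssim\int_I\int_J\frac{\Psi(t)\Psi(s)}{|t-s|^{2/q}}\,ds\,dt .
\]
We sum over all related pairs and apply Lemma \ref{HLS}. The left side of \eqref{goal} is then $\lesssim\|\Psi\|_{L^{q'}}^2$. As $q'>p'$, the maximal theorem gives $\|\Psi\|_{L^{q'}}\lesssim\|\psi\|_{L^{q'}}$. This proves \eqref{goal}.

\medskip\noindent{\bf Case B: $q\ge p$.}
Case A covers the range
\[
\frac1{d+2}<\sigma<\min\Big(\frac1d,\frac1{m+2}\Big),
\]
which is nonempty because $n\ge1$. Interpolation with the trivial pair $(\infty,2)$ gives the proposition for $0\le\sigma\le\frac1{d+2}$, that is, for $q\ge p$.

\medskip\noindent{\bf Case C: $q=2$.}
Here $\sigma=\frac1d<\frac1{m+2}$, and we sum the scales by the method of \cite[Section 6]{KT98}. Fix $\sigma_1\in(\frac1d,\frac1{m+2})$. We claim that
\begin{equation}\label{offdiag}
|B_T(F,G)|\lesssim T^{1-\frac d2(\sigma(a)+\sigma(b))}\|F\|_{L^2_tL^{a'}}\|G\|_{L^2_tL^{b'}}
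\end{equation}
whenever $(\sigma(a),\sigma(b))$ lies in the triangle with vertices
\[
(\sigma_1,\sigma_1),\qquad\big(\tfrac1{d+2},0\big),\qquad\big(0,\tfrac1{d+2}\big).
\]
By interpolation it is enough to check the vertices. By the Cauchy--Schwarz inequality it is enough to treat a single pair $I\sim J$, with $F_I$ and $G_J$ on the right side. H\"older's inequality gives
\begin{equation}\label{holder}
\|F_I\|_{L^{a'}}\le T^{\frac12-\frac1a}\|F_I\|_{L^2_tL^{a'}} .
\end{equation}
The first vertex follows from \eqref{block} and \eqref{holder}. At the second vertex, $a=2+\frac4d$ and $\frac1a=\frac d2\sigma(a)$. Case B and \eqref{holder} give
\[
\|\U^*F_I\|_{\mathcal H}\lesssim T^{\frac12-\frac d2\sigma(a)}\|F_I\|_{L^2_tL^{a'}},
\]
while unitarity gives $\|\U^*G_J\|_{\mathcal H}\le T^{1/2}\|G_J\|_{L^2_tL^2}$. The product of these two bounds is the required one. The third vertex is symmetric, so \eqref{offdiag} is proved.

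The point $(\frac1d,\frac1d)$ is interior to the triangle. For a small $\delta>0$, define $a_0$ and $a_1$ by $\sigma(a_0)=\frac1d-\delta$ and $\sigma(a_1)=\frac1d+2\delta$. Put $X_j=L^2_tL^{a_j'}$, and let $Z_0,Z_1$ be the sequence spaces with norms
\[
\|c\|_{Z_0}=\sup_TT^{-d\delta}|c_T|,\qquad\|c\|_{Z_1}=\sup_TT^{d\delta/2}|c_T| .
\]
By \eqref{offdiag}, the bilinear map $(F,G)\mapsto(B_T(F,\overline G))_T$ satisfies the hypotheses of Lemma \ref{real}. As in \cite[Section 6]{KT98},
\[
(Z_0,Z_1)_{\frac23,1}=\ell^1,\qquad (X_0,X_1)_{\frac13,2}=L^2_tL^{p',2}\supset L^2_tL^{p'},
\]
where the inclusion holds because $p'\le2$. This gives \eqref{goal} and finishes the proof. \qed

\subsection{Proof of Theorem \ref{trace}}
We now take $n=1$, $Y=\{y_0\}$, $\Lambda=\Z\cap[-N,N]$, $e_k=e^{iky_0}$ and $\omega_k=\mp k^2$. The function to be estimated is then $\U f$. The place of Lemma \ref{short} is taken by a lattice point count.

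\begin{lemma}\label{squares}
For $0<T\le1$ and $\epsilon>0$, we have $A_4(T)^4\lesssim_\epsilon\min(1+NT,N^\epsilon)$.
\end{lemma}

\begin{proof}
For integers $h\ge0$, let
\[
E_h=\{(k,l)\in\Lambda^2:\ h\le T(k^2+l^2)<h+1\}.
\]
Choose a Schwartz function $\eta\ge\mathbf 1_{[0,1]}$ whose Fourier transform is supported in $[-1,1]$. When we expand $\int\eta(t/T)|(\V g)^2|^2\,dt$, the sets $E_h$ and $E_{h'}$ interact only if $|h-h'|\le1$. Therefore
\[
\int_0^T|\V g|^4\,dt\lesssim T\sum_h\Big(\sum_{(k,l)\in E_h}|g_kg_l|\Big)^2\le T\big(\max_h\#E_h\big)\|g\|_{\ell^2}^4 .
\]
The set $E_h$ lies in an annulus of area at most $\pi/T$ and outer radius at most $2N$. The unit neighborhood of this annulus has area $O(T^{-1}+N)$, so $\#E_h\lesssim T^{-1}+N$. Also, an integer of size at most $2N^2$ has $O_\epsilon(N^\epsilon)$ representations as a sum of two squares, so $\#E_h\lesssim_\epsilon T^{-1}N^\epsilon$.
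\end{proof}

The case $p=\infty$ of the theorem is Bernstein's inequality. By interpolation we may therefore assume that $2\le p\le4$. Let $P$ be a smooth real Fourier cutoff in $x$ at scale $N$, equal to $1$ on $[-N,N]$. It is bounded on $L^{p'}$ uniformly in $N$. By duality we have to estimate $\|\U^*G\|_{\mathcal H}$, where $G=PF$ and $F$ is a test function supported in $0\le t<1$ with $\|F\|_{L^{p'}}=1$.

Fix a dyadic number $T_0\sim N^{-2}$ with $T_0\le1$. We stop the decomposition of Subsection \ref{sumsection} at length $T_0$. The remaining squares are products of equal or adjacent intervals of length $T_0$, so
\begin{equation}\label{stop}
\|\U^*G\|_{\mathcal H}^2\lesssim\sum_{|I|=T_0}\|\U^*G_I\|_{\mathcal H}^2+\sum_{T\ge T_0}|B_T(G,G)| .
\end{equation}
Since $p'\le2$, we have $\sum_{|I|=T}\|F_I\|_{L^{p'}}^2\le1$ for every $T$. If $|I|=T_0$, then \eqref{adjoint} and the inequalities of Bernstein and H\"older give
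\[
\|\U^*G_I\|_{\mathcal H}\lesssim N^{\frac12}\int_I\|PF(t)\|_{L^2_x}\,dt\lesssim N^{\frac12+\sigma}T_0^{\frac1p}\|F_I\|_{L^{p'}}\sim N^{1-\frac3p}\|F_I\|_{L^{p'}} .
\]
Next, $A_p(T)\le T^{\frac1p-\frac14}A_4(T)$ by H\"older's inequality. Thus Theorem \ref{disp} gives
\[
|B_T(G,G)|\lesssim T^{\frac3p-1}A_4(T)^2 .
\]
As in the $\epsilon$-removal argument of \cite{BSTW25}, we separate the times below $N^{-1}$ from the others. By \eqref{stop} and Lemma \ref{squares},
\[
\|\U^*G\|_{\mathcal H}^2\lesssim_\epsilon N^{2-\frac6p}+\sum_{T_0\le T\le N^{-1}}T^{\frac3p-1}+N^\epsilon\sum_{N^{-1}<T\le1}T^{\frac3p-1}.
\]
If $p>3$, the right side is $O(N^{2-6/p}+N^{\epsilon+1-3/p})$, and we take $\epsilon=1-\frac3p$. If $p\le3$, it is $O(N^\epsilon\log(2N))$. This proves Theorem \ref{trace}. \qed

\section{Global Strichartz estimates}\label{GSE}

We return to the periodic case. For large time separations we use Theorem \ref{disp} with intervals of unit length.

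\begin{proof}[Proof of Proposition \ref{global}]
Suppose first that $q<p$. Then $0<n\sigma<d\sigma\le1$, so $2<r<\infty$. Given a test function $F$, put
\[
F_\gamma=F_{[\gamma,\gamma+1)},\qquad c_\gamma=\|F_\gamma\|_{L^{q'}_tL^{p'}_{x,y}} .
\]
By Proposition \ref{local} and time translation, $\|\U^*F_\gamma\|_{\mathcal H}\lesssim c_\gamma$. We use this bound when $|\gamma-\gamma'|\le1$.

If $|\gamma-\gamma'|\ge2$, the two unit intervals satisfy the hypothesis of Theorem \ref{disp} with $\tau=1$ and $T=|\gamma-\gamma'|-1$. We have $A_p(1)\lesssim1$ by Theorem \ref{periodic}, and $\|F_\gamma\|_{L^{p'}}\le c_\gamma$ because $p'<q'$. Hence, in all cases,
\[
|\langle\U^*F_\gamma,\U^*F_{\gamma'}\rangle_{\mathcal H}|\lesssim(1+|\gamma-\gamma'|)^{-\frac2r}c_\gamma c_{\gamma'} .
\]
Lemma \ref{HLS} now gives $\|\U^*F\|_{\mathcal H}\lesssim\|c\|_{\ell^{r'}}$, which is the dual form of the proposition.

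The numbers $\frac1r$, $\frac1q$ and $\frac1p$ are affine functions of $\sigma$. The pairs with $q\ge p$ therefore follow by interpolation with the trivial case $(r,q,p)=(\infty,\infty,2)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

\begin{proof}[Proof of $(i)$]
Let $\sigma_0$ be the left side of \eqref{range}. Define $p_0$ and $q_0$ by
\[
\sigma(p_0)=\sigma_0,\qquad\frac2{q_0}=(d-\nu)\sigma_0 .
\]
Then $p_0\le p$ and $q_0\ge q\ge2$. Also $m-\nu\ge1$, and by \eqref{range} the pair $(q_0,p_0)$ is admissible for $\R^n\times\T^{m-\nu}$.

Write $y=(y',y'')$, where $y''\in\T^\nu$ collects the periodic directions with the less frequent sign (either one in case of a tie). Let $\widehat f$ be supported in $[-N,N]^d$, and expand
\[
u=e^{it\Box}f=\sum_{l\in\Z^\nu\cap[-N,N]^\nu}e^{il\cdot y''}u_l(t,x,y').
\]
Up to a factor $e^{\pm it|l|^2}$, each $u_l$ is a free solution on $\R^n\times\T^{m-\nu}$ for an operator whose periodic signs agree. We apply Bernstein's inequality in $y''$, then Minkowski's inequality, and then Proposition \ref{local}:
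\[
\|u\|_{L^{q_0}([0,1];L^{p_0})}\lesssim N^{\nu\sigma_0}\Big(\sum_l\|u_l\|_{L^{q_0}([0,1];L^{p_0})}^2\Big)^{\frac12}\lesssim N^{\nu\sigma_0}\|f\|_{L^2}.
\]
By H\"older's inequality in time and Bernstein's inequality on $\M$,
\[
K_{q,p}(N)\lesssim N^{d(\sigma-\sigma_0)+\nu\sigma_0}=\max\big(N^{\nu\sigma},N^{d\sigma-\frac2q}\big).
\]

For the lower bound we use the two standard examples. First let $\widehat f$ be the indicator function of $[-N,N]^d$ in $\R^n\times\Z^m$. Then $\|f\|_{L^2}\sim N^{d/2}$. For a small $c>0$ we have $|e^{it\Box}f|\gtrsim N^d$ when $0\le t\le cN^{-2}$ and $|x|,|y|\le cN^{-1}$. Hence $K_{q,p}(N)\gtrsim N^{d\sigma-2/q}$.

Next, order the periodic variables so that $\beta_j=-\beta_{\nu+j}$ for $1\le j\le\nu$. Fix a Schwartz function $\chi\ne0$ with Fourier support in $[-1,1]^n$, and let
\[
f(x,y)=\chi(x)g(y),\qquad g(y)=\prod_{j=1}^\nu\ \sum_{|k|\le N}e^{ik(y_j-y_{\nu+j})}.
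\]
Then $\Box_yg=0$ and $\|g\|_{L^p}\sim N^{\nu\sigma}\|g\|_{L^2}$. Since $\|e^{it\Box_x}\chi\|_{L^p}$ is bounded below on $[0,1]$, we obtain $K_{q,p}(N)\gtrsim N^{\nu\sigma}$. This proves \eqref{sharp}.

It remains to check when \eqref{range} holds. If $q\ge p$, then
\[
\sigma_0\le\min\Big(\sigma,\frac{1-2\sigma}{d-\nu}\Big)\le\frac1{d-\nu+2}<\frac1{m-\nu+2}.
\]
In general $\sigma_0\le\frac2q\cdot\frac1{m-\nu+n}$. This gives \eqref{range} if $n\ge3$, and also if $n=2$ and $q>2$.
\end{proof}

\begin{proof}[Proof of $(ii)$]
With Proposition \ref{local} in hand, the Euclidean argument of \cite{Ts87,CW89} applies. Let $p=\kappa+2$ and $\frac2q=d\sigma$. Then $(q,p)$ is admissible and $2<p\le q<\infty$. Let $I=[0,T]$ with $T\le1$. Proposition \ref{local} and its dual show that $F\mapsto\int_Ie^{i(t-s)\Box}F(s)\,ds$ is bounded from $L^{q'}(I;L^{p'})$ to $L^q(I;L^p)$. Since $q'<q$, the Christ--Kiselev lemma \cite{CK01} allows us to restrict the integral to $s<t$. Together with the dual estimate, this gives
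\[
\Big\|\int_0^te^{i(t-s)\Box}F(s)\,ds\Big\|_{C(I;L^2)\cap L^q(I;L^p)}\lesssim\|F\|_{L^{q'}(I;L^{p'})}.
\]
Write $\|\cdot\|$ for the norm of $L^q(I;L^p)$. By H\"older's inequality,
\[
\big\||u|^\kappa u-|v|^\kappa v\big\|_{L^{q'}(I;L^{p'})}\lesssim T^{1-\frac{d\kappa}4}\big(\|u\|^\kappa+\|v\|^\kappa\big)\|u-v\| .
\]
Suppose that $\|e^{it\Box}u_0\|\le R$. Then the Duhamel map is a contraction on the ball $\|u\|\le2R$, provided that
\begin{equation}\label{small}
T^{1-\frac{d\kappa}4}R^\kappa\le c
\end{equation}
for a small constant $c>0$. Since $\|e^{it\Box}u_0\|\to0$ as $T\to0$, we can arrange \eqref{small} on an $L^2$ neighborhood of any given datum. We obtain a solution in $C(I;L^2)\cap L^q(I;L^p)$ which depends on $u_0$ in a Lipschitz manner. The same estimates on short subintervals give uniqueness in this class.

Finally, let $P_{\le N}$ be a smooth frequency cutoff on $\M$. The equation gives
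\[
\|P_{\le N}u(t)\|_{L^2}^2-\|P_{\le N}u_0\|_{L^2}^2=\pm2\operatorname{Im}\int_0^t\big\langle P_{\le N}(|u|^\kappa u),P_{\le N}u\big\rangle\,ds .
\]
As $u\in L^qL^p$ and $|u|^\kappa u\in L^{q'}L^{p'}$, the integral tends to the real number $\int_0^t\|u\|_{L^p}^p\,ds$ when $N\to\infty$. Thus the mass is conserved. By Proposition \ref{local} we may take $R=C\|u_0\|_{L^2}$. If $\kappa<\frac4d$, then \eqref{small} holds with $T$ depending only on the mass. If $\kappa=\frac4d$ and the mass is small, it holds with $T=1$. In both cases iteration, forward and backward in time, gives a global solution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B21} A.~Barron, \emph{On global-in-time Strichartz estimates for the semiperiodic Schr\"odinger equation}, Anal. PDE 14 (2021).

\bibitem{BCP21} A.~Barron, M.~Christ, B.~Pausader, \emph{Global endpoint Strichartz estimates for Schr\"odinger equations on the cylinder $\R\times\T$}, Nonlinear Anal. 206 (2021).

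\bibitem{BSTW25} E.~Ba\c{s}ako\u{g}lu, C.~Sun, N.~Tzvetkov, Y.~Wang, \emph{Hyperbolic nonlinear Schr\"odinger equations on $\R\times\T$}, Partial Differ. Equ. Appl. 6 (2025), article 51.

\bibitem{BL76} J.~Bergh, J.~L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.

\bibitem{B93} J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I}, Geom. Funct. Anal. 3 (1993), 107--156.

\bibitem{BD17} J.~Bourgain, C.~Demeter, \emph{Decouplings for curves and hypersurfaces with nonzero Gaussian curvature}, J. Anal. Math. 133 (2017), 279--311.

\bibitem{CW89} T.~Cazenave, F.~Weissler, \emph{Some remarks on the nonlinear Schr\"odinger equation in the critical case}, Lecture Notes in Math. 1394, Springer, 1989, 18--29.

\bibitem{CZ26} X.~Cen, Z.~Zhang, \emph{Sharp critical Strichartz estimates for a resonant hyperbolic Schr\"odinger flow on the 3D waveguide}, arXiv:2609.30437.

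\bibitem{CK01} M.~Christ, A.~Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001), 409--425.

\bibitem{DFGGL26} Y.~Deng, C.~Fan, S.~Guo, Z.~Guo, Y.~Luo, \emph{Sharp Strichartz estimates on the one-dimensional torus}, arXiv:2609.18670.

\bibitem{DFZ25} Y.~Deng, C.~Fan, Z.~Zhao, \emph{Sharp $L^4$ Strichartz estimate for hyperbolic Schr\"odinger equation on $\R\times\T$}, arXiv:2511.15157.

\bibitem{DZZ25} Y.~Deng, Y.~Zhang, Z.~Zhao, \emph{Sharp bilinear eigenfunction estimate, $L^\infty_{x_2}L^p_{t,x_1}$-type Strichartz estimate, and energy-critical NLS}, arXiv:2509.09565.

\bibitem{GS93} J.-M.~Ghidaglia, J.-C.~Saut, \emph{Nonelliptic Schr\"odinger equations}, J. Nonlinear Sci. 3 (1993), 169--195.

\bibitem{GT12} N.~Godet, N.~Tzvetkov, \emph{Strichartz estimates for the periodic non-elliptic Schr\"odinger equation}, C. R. Math. Acad. Sci. Paris 350 (2012).

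\bibitem{HP14} Z.~Hani, B.~Pausader, \emph{On scattering for the quintic defocusing nonlinear Schr\"odinger equation on $\R\times\T^2$}, Comm. Pure Appl. Math. 67 (2014), 1466--1542.

\bibitem{KT98} M.~Keel, T.~Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.

\bibitem{LD26} \emph{Lossless subcritical decoupling for positively curved hypersurfaces}, preprint, arXiv:2612.48329.

\bibitem{R60} W.~Rudin, \emph{Trigonometric series with gaps}, J. Math. Mech. 9 (1960), 203--227.

\bibitem{SW24} J.-C.~Saut, Y.~Wang, \emph{On the hyperbolic nonlinear Schr\"odinger equations}, Adv. Contin. Discrete Models (2024).

\bibitem{TT01} H.~Takaoka, N.~Tzvetkov, \emph{On 2D nonlinear Schr\"odinger equations with data on $\R\times\T$}, J. Funct. Anal. 182 (2001), 427--442.

\bibitem{Ts87} Y.~Tsutsumi, \emph{$L^2$-solutions for nonlinear Schr\"odinger equations and nonlinear groups}, Funkcial. Ekvac. 30 (1987), 115--125.

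\bibitem{W13} Y.~Wang, \emph{Periodic cubic hyperbolic Schr\"odinger equation on $\T^2$}, J. Funct. Anal. 265 (2013), 424--434.

\bibitem{Y26} K.~Yang, \emph{Lossless global endpoint Strichartz estimates on waveguides via subcritical periodic Strichartz estimates}, arXiv:2612.31158.

\end{thebibliography}

\end{document}
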